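\documentclass[final,3p,11pt]{elsarticle}
\usepackage{amsmath,amssymb}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\nf}{N_\mathrm{F}}
\newcommand{\nb}{N_\mathrm{B}}
\newcommand{\nref}{N_\mathrm{R}}
\newcommand{\dr}{\delta_\mathrm{R}}
\newcommand{\pff}{P_\mathrm{FF}}
\newcommand{\prr}{P_\mathrm{RR}}
\newcommand{\pfr}{P_\mathrm{FR}}
\newcommand{\pfb}{P_\mathrm{FB}}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\begin{frontmatter}

\title{Upper limits on forward-backward correlations at fixed reference multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the forward-backward multiplicity correlation $b$ measured by STAR at fixed
reference multiplicity. For a boost invariant, decreasing correlation function the known
limit is $b\le 1/2$, derived for Gaussian fluctuations or linear regression. Without either
assumption we prove that $b\le 0.32$ at the largest STAR rapidity separation, and we
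construct ensembles with $b>0.317$. When the windows touch the reference window we obtain
the optimal limit $b\le 1/6$. We also derive a sum rule that holds even if the correlation
function is not decreasing. The values reported for central Au+Au and Cu+Cu collisions
lie well above the new limits.
\end{abstract}

\end{frontmatter}

\section{Introduction}

The STAR collaboration has measured the correlation between the charged multiplicities
$\nf$ and $\nb$ in two pseudorapidity windows placed symmetrically about
$\eta=0$~\cite{STAR,Tarnowsky}. In central Au+Au collisions the correlation strength is
about $0.6$, and it hardly depends on the distance $\Delta\eta$ between the window centers.
Correlations of this kind have been attributed to longitudinal color fields~\cite{Armesto}
and to fluctuations of the collision geometry~\cite{Konchakovski,Bzdak09}.

To suppress the geometrical contribution, STAR first takes averages
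$\langle\cdot\rangle_{\nref}$ at a fixed multiplicity $\nref$ in a reference window, and
only then averages over $\nref$~\cite{STAR,De}. The observable is
\begin{equation}\label{eq:defb}
b=\frac{D_{bf}}{D_{ff}},\qquad
D_{bf}=\Big\langle\langle\nf\nb\rangle_{\nref}
 -\langle\nf\rangle_{\nref}\langle\nb\rangle_{\nref}\Big\rangle,\qquad
D_{ff}=\Big\langle\langle\nf^2\rangle_{\nref}-\langle\nf\rangle_{\nref}^2\Big\rangle .
\end{equation}

Lappi and McLerran~\cite{LM} pointed out that this procedure limits the size of $b$. For
Gaussian fluctuations and a boost invariant correlation function that decreases with
distance, they showed that $b\le1/2$ for well separated windows. They left open whether
nonlinear effects could violate the limit. They also found that Poisson emission with
large volume fluctuations gives $b=1/6$ for the STAR windows, and that a simplified
parametrization of short range correlations can raise $b$ to about $1/2$.
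Bzdak~\cite{Bzdak12} replaced the Gaussian assumption by linearity of
$\langle\nf\rangle_{\nref}$ in $\nref$ and recovered the same limit. He concluded from the
data that the correlation function must depend on the sum of the two rapidities.
Olszewski and Broniowski studied this puzzle in a superposition model~\cite{OB13} and
placed the method in the framework of partial correlations~\cite{OB17}; see also
\cite{FW}. To our knowledge $1/2$ has remained the best general limit.

In this paper we ask how large $b$ can really be. We state our assumptions in
sec.~\ref{sec:setup} and remove the Gaussian and linear approximations in
sec.~\ref{sec:exact}. In sec.~\ref{sec:bounds} we derive the limits and construct
ensembles that approach them. In sec.~\ref{sec:sumrule} we drop the assumption that the
correlation function decreases. Cuts on $\nref$ and the data are discussed in
sec.~\ref{sec:data}.

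We find the following. Nonlinear effects can only lower $b$. In the configuration analyzed
in \cite{LM,Bzdak12}, $\Delta\eta=1.8$, the best possible limit lies between $0.317$ and
$0.320$. At $\Delta\eta=1.2$ it is exactly $1/6$, so no decreasing correlation function
can raise $b$ above the value given by volume fluctuations alone. Finally, boost
invariance relates the measurements at different $\Delta\eta$. It excludes a flat $b$
above $1/6$ whenever $D_{ff}$ is also flat.

\section{The correlation function and the windows}
\label{sec:setup}

The forward (F) and backward (B) windows have width $\delta$. The reference window (R) is
$|\eta|<\dr/2$ with $\dr\ge\delta$, and a gap of length $g\ge0$ separates it from each of
the other two. We write
\begin{equation}
r=\delta/\dr,\qquad \Delta\eta=\dr+\delta+2g .
\end{equation}
STAR uses $\delta=0.2$ and $\dr=1$, so that $\Delta\eta=1.2,\,1.4,\,1.6,\,1.8$ correspond
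to $g=0,\,0.1,\,0.2,\,0.3$. For $\Delta\eta=0.2,\dots,1.0$ it uses other symmetric
reference regions~\cite{STAR}. Those measurements will enter in sec.~\ref{sec:sumrule}.

Consider an ensemble of events with finite second moments and $D_{ff}>0$. Let
$C(\eta,\eta')$ be the covariance of the densities $\ud N/\ud\eta$ and $\ud N/\ud\eta'$.
We make three assumptions.
\begin{itemize}
\item[(A)] The average $\langle\nf-\nb\rangle_{\nref}$ does not depend on $\nref$. For
identical nuclei it vanishes by reflection symmetry.
\item[(B)] Within the acceptance,
\begin{equation}\label{eq:C}
C(\eta,\eta')=w\,\delta_\mathrm{D}(\eta-\eta')+K(|\eta-\eta'|)+s(\eta)+s(\eta'),
\end{equation}
where $\delta_\mathrm{D}$ is the Dirac function, $w\ge0$, $K$ and $s$ are integrable, and
$s$ is even.
\item[(C)] $K(u)$ is finite and non-increasing for $u>0$.
\end{itemize}
With $s=0$ these conditions hold in the settings of \cite{LM,Bzdak12}. We assume nothing
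else about the probability distribution.

Allowing $s\neq0$ costs nothing, because we shall use only combinations
$\int f(\eta)\,\ud N$ with $\int f\,\ud\eta=0$. Their variances depend neither on $s$ nor
on a constant added to $K$. The use of such combinations is familiar from the variogram
method of geostatistics~\cite{Matheron}. It lets us include a fluctuating tilt of the
rapidity distribution~\cite{BBZ,BT}, which adds to $C$ a positive multiple of
$\eta\eta'=-\frac12(\eta-\eta')^2+\frac12\eta^2+\frac12\eta'^2$.

Assumptions (B) and (C) refer to the ensemble averaged over in eq.~\eqref{eq:defb}. They
are natural for minimum bias events and for classes selected by impact parameter or by
spectators. A cut on $\nref$ singles out a rapidity interval, and we treat it separately
in sec.~\ref{sec:cut}.

\section{Fixing the reference multiplicity}
\label{sec:exact}

Define two variances in which $\nref$ is \emph{not} held fixed,
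\begin{equation}\label{eq:UV}
U=\Var(\nf-r\nref),\qquad V=\tfrac12\Var(\nf-\nb).
\end{equation}
Both are of the type just described. Up to normalization, $V$ is the strongly intensive
quantity $\Sigma$ of \cite{GG} for symmetric windows, and it is closely related to the
PHOBOS observable of \cite{PHOBOS}.

We now use the law of total variance: a variance is the average of the variance at fixed
$\nref$, plus the variance of the mean at fixed $\nref$. By (B), $\nf$ and $\nb$ have the
same variance, and by (A) their means at fixed $\nref$ differ by a constant. Hence
$D_{ff}$ is unchanged if $\nf$ is replaced by $\nb$. Applied to $\nf-\nb$, whose mean does
not depend on $\nref$, the same law gives
\begin{equation}\label{eq:V}
D_{ff}-D_{bf}=V .
\end{equation}
This holds for any reference region for which (A) is true. Subtracting $r\nref$ from $\nf$
does not change its variance at fixed $\nref$, so we also have
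\begin{equation}\label{eq:U}
D_{ff}=U-\Var\big(\langle\nf\rangle_{\nref}-r\nref\big)\le U .
\end{equation}
Since $b=1-V/D_{ff}$, it follows that
\begin{equation}\label{eq:master}
b\le 1-\frac{V}{U}.
\end{equation}
Any inequality $U\le MV$ between the ordinary variances thus implies $b\le1-1/M$.

Equation~\eqref{eq:U} remains true with any other number in place of $r$. Choosing the
least squares slope shows that $b$ never exceeds the partial correlation coefficient used
in \cite{LM,Bzdak12,OB17}. A nonlinear dependence of $\langle\nf\rangle_{\nref}$ on
$\nref$ can therefore only reduce $b$, however small the multiplicities are.

\section{Decreasing correlation functions}
\label{sec:bounds}

\subsection{The role of the window geometry}
\label{sec:geom}

A non-increasing function is a superposition of steps: almost everywhere,
$K(u)=\textrm{const}+\int\ud\mu(Y)\,\theta(Y-u)$ with a positive measure $\mu$. Let
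$\pfr(Y)$ be the probability that two independent points, uniformly distributed in F and
in R, are less than $Y$ apart. Define $\pff$, $\prr$ and $\pfb$ in the same way, and put
$h=\prr-2\pfr$. Then
\begin{equation}\label{eq:steps}
U=w\delta(1+r)+\delta^2\!\int\!\ud\mu\,(\pff+h),\qquad
V=w\delta+\delta^2\!\int\!\ud\mu\,(\pff-\pfb).
\end{equation}
We shall show that for every $Y>0$
\begin{equation}\label{eq:pointwise}
\pff+h\le M(\pff-\pfb),\qquad
M=\begin{cases}1+r, & g=0,\\ 2-\kappa, & g\ge\delta^2/\dr,\end{cases}
\qquad
\kappa=\frac{(\dr-g)_+^2}{\dr(\dr+\delta)},
\end{equation}
where $x_+=\max(x,0)$. The two cases cover all four STAR values of $g$.

First we locate the maximum of $h$. If $g\ge\dr$ we simply use $h\le1=1-\kappa$. If
$g<\dr$, then for $Y\le\dr$
\begin{equation}\label{eq:hprime}
h'(Y)=\frac{2}{\dr}\left[1-\frac{Y}{\dr}
 -\min\left(\frac{(Y-g)_+}{\delta},1\right)\right].
\end{equation}
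This derivative decreases and vanishes at $Y_*=\dr(g+\delta)/(\dr+\delta)$, which lies
between $g$ and $g+\delta$. For $Y\ge\dr$ we have $\prr=1$, and $h$ cannot increase. Hence
for all $Y$
\begin{equation}\label{eq:hmax}
h(Y)\le h(Y_*)=1-\left(1-\frac{Y_*}{\dr}\right)^2-\frac{(Y_*-g)^2}{\delta\dr}=1-\kappa .
\end{equation}
We now check eq.~\eqref{eq:pointwise} in three ranges of $Y$.

For $Y\le\delta$ put $t=Y/\delta$ and $a=g/\delta$. Here $\pfb=0$, $\pff=t(2-t)$ and
\begin{equation}
\frac{h}{\pff}=r\,[1+\psi(t)],\qquad \psi(t)=\frac{(1-r)t^2-(t-a)_+^2}{t(2-t)} .
\end{equation}
If $g=0$, then $\psi=-rt/(2-t)\le0$, as required. If $g\ge\delta^2/\dr$, which means
$a\ge r$, then $\psi$ is non-decreasing. This is evident for $t\le a$, while for
$a\le t\le1$
\begin{equation}
\psi'(t)=\frac{2\left[(a-r)t^2+a^2(1-t)\right]}{t^2(2-t)^2}\ge0 .
\end{equation}
Thus $h/\pff\le h(\delta)\le1-\kappa$. The limit $t\to0$ also shows that $M\ge1+r$, which
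takes care of the terms with $w$ in eq.~\eqref{eq:steps}.

For $\delta\le Y\le\dr+2g$ we have $\pff=1$ and $\pfb=0$, so we need $h\le M-1$. For
$g\ge\delta^2/\dr$ this was shown above. For $g=0$ we have $Y_*<\delta$, and therefore
$h(Y)\le h(\delta)\le r$.

For $Y=\dr+2g+x\delta$ with $x\ge0$ we have $\pff=\prr=1$, and we need
$2(1-\pfr)\le M(1-\pfb)$. The left side vanishes for $x\ge1$. For $x<1$,
\begin{equation}
2(1-\pfr)\le r(1-x)^2\le1-\tfrac12x^2=1-\pfb .
\end{equation}
This completes the proof of eq.~\eqref{eq:pointwise}.

We conclude that $U\le MV$, and eq.~\eqref{eq:master} gives
\begin{equation}\label{eq:geom}
b\le\frac{\delta}{\delta+\dr}\quad(g=0),\qquad\qquad
b\le\frac{1-\kappa}{2-\kappa}\quad(g\ge\delta^2/\dr).
\end{equation}
For the four STAR configurations the limits are $1/6$, $13/53$, $7/22$ and
$71/191\approx0.372$.

The second expression reaches $1/2$ only when the gap is at least as wide as the reference
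window. This explains the values $b\approx1/2$ in the parametrization of \cite{LM}. There
the short range correlation covers the whole reference window without reaching F or B, an
idealization noted by the authors. It cannot be realized with $\dr=1$ and $g\le0.3$.

\subsection{The role of positivity}
\label{sec:pos}

For $g=0.3$ the ratio $U/V$ is largest for a single step at $Y_*$. A step function is not
positive definite, however, so it is not the covariance of any ensemble. We can do better
by using the fact that every variance is non-negative.

Divide $|\eta|<1$ into twenty bins of width $0.1$, with multiplicities
$n_1,\dots,n_{20}$. For $\Delta\eta=1.8$,
\begin{equation}
\nb=n_1+n_2,\qquad \nref=n_6+\dots+n_{15},\qquad \nf=n_{19}+n_{20}.
\end{equation}
Let $c_k$ be the integral of the first two terms of eq.~\eqref{eq:C} over two bins whose
labels differ by $k$, and let $d_k=c_{k-1}-c_k$ for $k=1,\dots,19$. All the $d_k$ are
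non-negative. For $k\ge2$ this follows from (C), and $d_1=\frac12\Var(n_1-n_2)$. If
$\sum_if_i=0$, then
\begin{equation}\label{eq:disc}
\Var\Big(\sum_if_in_i\Big)=\sum_{i,j}f_if_j\,(c_{|i-j|}-c_{19})
=\sum_{k=1}^{19}d_k\sum_{|i-j|<k}f_if_j .
\end{equation}
In particular
\begin{equation}\label{eq:ab}
V=4\sum_k\alpha_kd_k,\qquad U=4\sum_k\beta_kd_k,
\end{equation}
with coefficients that are listed in \ref{sec:app}.

Now consider the auxiliary variable $Z=\sum_{j=1}^{19}S_j(n_j-n_{j+1})$, where
$S_{20-j}=S_j$ and
\begin{equation}\label{eq:S}
(S_1,\dots,S_{10})=(-49,\,-54,\,27,\,49,\,45,\,-14,\,-67,\,-86,\,23,\,156).
\end{equation}
It plays the role of a dual solution in semidefinite programming~\cite{VB}; the argument
does not depend on how the integers were chosen. Put $S_j=0$ outside $1\le j\le19$ and
$B_k=\sum_jS_jS_{j+k}$. The coefficient of $n_i$ in $Z$ is $f_i=S_i-S_{i-1}$, so that
$\sum_if_if_{i+l}=2B_l-B_{l-1}-B_{l+1}$. The inner sum in eq.~\eqref{eq:disc} telescopes,
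and
\begin{equation}
\Var Z=2\sum_kd_k\,(B_{k-1}-B_k).
\end{equation}
In \ref{sec:app} we verify that
\begin{equation}\label{eq:cert}
B_{k-1}-B_k\le W_k\equiv 20000\,(25\alpha_k-17\beta_k),\qquad k=1,\dots,19 .
\end{equation}
Multiplying by $2d_k\ge0$ and summing over $k$ gives $0\le\Var Z\le10^4\,(25V-17U)$. We
may therefore take $M=25/17$, and we arrive at our main result,
\begin{equation}\label{eq:main}
b\le\frac{8}{25}=0.32\qquad(\delta=0.2,\ \dr=1,\ \Delta\eta=1.8).
\end{equation}

\subsection{Ensembles that approach the limits}
\label{sec:sharp}

For $g=0$ the Poisson model of \cite{LM} approaches the limit, as one can see exactly in
the negative binomial case. Emit particles independently, with a uniform density $\xi$
distributed as $\xi^{k-1}e^{-\gamma\xi}$. Assumptions (A)--(C) hold. At fixed $\nref$ the
density has a gamma distribution with mean $(k+\nref)/(\gamma+\dr)$ and variance
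$(k+\nref)/(\gamma+\dr)^2$. It follows that
\begin{equation}
b=\frac{\delta}{\delta+\dr+\gamma}.
\end{equation}
Letting $\gamma\to0$ shows that the first limit in eq.~\eqref{eq:geom} is optimal.

For $g>0$, take any continuous, positive definite, non-increasing $K$ with $K(0)=1/2$.
Let $U_K$ and $V_K$ be the variances \eqref{eq:UV} computed from $K$ alone. We construct
particle ensembles in which $b$ comes arbitrarily close to $1-V_K/U_K$.

By Bochner's theorem $K(u)=\frac12\langle\cos qu\rangle$ for some distribution of $q$. Let
$G(\eta)=\cos(q\eta+\varphi)$ with a uniform phase $\varphi$, and let $\xi$ be uniform in
$[1,1+L]$, with $q$, $\varphi$ and $\xi$ independent. In each event draw a Poisson process
with density $\lambda[\xi+G(\eta)]\ge0$. The ensemble is reflection symmetric and has
$C=\lambda\langle\xi\rangle\delta_\mathrm{D}+\lambda^2(\Var\xi+K)$. It thus satisfies
(A)--(C), and $V=\lambda^2V_K+\lambda\delta\langle\xi\rangle$.

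Let $G_\mathrm{F}$ and $G_\mathrm{R}$ be the window averages of $G$, and put
$z=\xi+G_\mathrm{R}$. At fixed $z$, $\nref$ is independent of $\nf$. Hence $D_{ff}$ is at
least the average variance of $\nf$ at fixed $z$. This in turn is at least the average
variance, at fixed $z$, of the Poisson mean $\lambda\delta(z+G_\mathrm{F}-G_\mathrm{R})$.
In the range $2<z<L$ the probability density of $z$ is $1/L$ whatever $G$ is, so fixing
$z$ there leaves the distribution of $G$ unchanged. Therefore
\begin{equation}
D_{ff}\ge\left(1-2/L\right)\lambda^2U_K .
\end{equation}
Taking $\lambda\to\infty$ and then $L\to\infty$, and using eq.~\eqref{eq:master}, we get
$b\to1-V_K/U_K$. The same value is approached in the Gaussian approximation by adding a
large constant to $K$, since the subtracted term in eq.~\eqref{eq:U} then tends to zero.

For $\Delta\eta=1.8$ let $K$ be proportional to the autocorrelation of a profile with
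heights $(2,3,4,4,4,3,2)$ in seven consecutive bins of width $0.1$. An autocorrelation is
positive definite. This one is the linear interpolation of the decreasing values
$74,68,56,40,25,12,4,0$ at $u=0,\,0.1,\dots,0.7$, and it vanishes beyond. Calling these
values $K_k=K_{-k}$, integration over the bins gives $c_k\propto K_{k-1}+4K_k+K_{k+1}$.
Thus
\begin{equation}
(d_1,\dots,d_8)\propto(30,\,70,\,91,\,89,\,75,\,49,\,24,\,4),
\end{equation}
and the other $d_k$ vanish. Equation~\eqref{eq:ab} then gives
\begin{equation}
1-\frac{V_K}{U_K}=1-\frac{417}{610.84}>0.317 .
\end{equation}
The constant in eq.~\eqref{eq:main} is therefore within one percent of the best possible.

For the two intermediate separations we use the triangle $K\propto(1-u/\ell)_+$, which is
the autocorrelation of a box. For $\delta\le\ell\le\dr$, eq.~\eqref{eq:steps} gives
$U_K/V_K=1+\int_0^\ell h\,\ud Y/(\ell-\delta/3)$. This equals $129/100$ for $g=0.1$,
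$\ell=0.3$, and $359/260$ for $g=0.2$, $\ell=0.5$. Table~\ref{tab:res} collects the
results.

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\hline
$\Delta\eta$ & 1.2 & 1.4 & 1.6 & 1.8\\
\hline
upper limit on $b$ & $1/6$ & $0.246$ & $0.319$ & $0.320$\\
explicit ensembles & $1/6$ & $0.224$ & $0.275$ & $0.317$\\
\hline
\end{tabular}
\caption{For the STAR windows the supremum of $b$ under (A)--(C) lies between the two
rows. Decimals are rounded outwards. The earlier limit~\cite{LM,Bzdak12} is $1/2$.}
\label{tab:res}
\end{table}

\section{A sum rule from boost invariance}
\label{sec:sumrule}

One might try to evade these limits with a correlation function that is not monotonic.
We now drop (C) and use instead the measurements at smaller separations, made on the same
sample of events.

Let $V_k$ be half the variance of the difference between the multiplicities in two windows
of width $\delta$ whose centers are $k\delta$ apart. By (B) it does not depend on where
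the pair is placed. We may place it symmetrically about $\eta=0$, and then
eq.~\eqref{eq:V} gives
\begin{equation}
V_k=D_{ff}(k\delta)-D_{bf}(k\delta),
\end{equation}
where the argument is $\Delta\eta$. It does not matter that the reference region changes
with $k$, as long as (A) holds for each one.

Take $g=0$ and $\dr=m\delta$ with integer $m$. The reference window then consists of $m$
bins at distances $\delta,\dots,m\delta$ from F. For coefficients $f_i$ that sum to zero,
the variance of a combination of bins is $-\sum_{i,j}f_if_jV_{|i-j|}$, with $V_0=0$. Hence
\begin{equation}
U=\frac2m\sum_{k=1}^mV_k-\frac{2}{m^2}\sum_{k=1}^{m}(m-k)V_k
 =\frac{2}{m^2}\sum_{k=1}^mkV_k .
\end{equation}
For STAR, $m=5$, and eq.~\eqref{eq:U} becomes the exact relation
\begin{equation}\label{eq:sumrule}
D_{ff}(1.2)+\Var\Big(\langle\nf\rangle_{\nref}-\tfrac15\nref\Big)
=\frac{2}{25}\sum_{k=1}^5k\,\big[D_{ff}(0.2k)-D_{bf}(0.2k)\big].
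\end{equation}
The second term on the left refers to the windows with $\Delta\eta=1.2$. It is
non-negative, and every term in the relation is measurable.

Define the weighted mean $\bar b=\frac1{15}\sum_{k=1}^5k\,b(0.2k)$, and let $\rho$ be the
largest of the five ratios $D_{ff}(0.2k)/D_{ff}(1.2)$. Each bracket in
eq.~\eqref{eq:sumrule} is at most $\rho D_{ff}(1.2)[1-b(0.2k)]$, so
\begin{equation}\label{eq:bbar}
\bar b\le1-\frac{5}{6\rho}.
\end{equation}
If $D_{ff}$ does not depend on $\Delta\eta$, then $\bar b\le1/6$ whatever the shape of
$K$. A value $\bar b\ge1/2$ requires $\rho\ge5/3$.

\section{Centrality selection and the data}
\label{sec:data}

\subsection{Cuts on the reference multiplicity}
\label{sec:cut}

Suppose that an ensemble obeying (A)--(C) is divided into classes by cuts on $\nref$. The
cuts do not affect averages at fixed $\nref$. Our limits therefore apply exactly after
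$D_{bf}$ and $D_{ff}$ are summed over the classes, weighted by their probabilities.

For a single class we need a model. Label the events by a variable $\omega$, such as the
impact parameter, with an arbitrary distribution $\ud P(\omega)$. Following \cite{LM}, take
the multiplicities at fixed $\omega$ to be jointly Gaussian, with means proportional to
the window widths. Their correlation function obeys (B) and (C) but may depend on
$\omega$ in any way. Then $U_\omega\le MV_\omega$, with the constants $M$ of
sec.~\ref{sec:bounds}.

At fixed $\omega$, let $\phi_\omega(n)$ be the probability density of $\nref$, with mean
$\bar n_\omega$ and variance $\sigma_\omega^2$. Let $\chi_\omega$ be the covariance of
$\nf-r\nref$ with $\nref$. Gaussian conditioning on $\nref=n$ gives
\begin{equation}
\big\langle(\nf-r\nref)^2\big\rangle_{n,\omega}
=U_\omega-\frac{\chi_\omega^2}{\sigma_\omega^2}
 +\frac{\chi_\omega^2(n-\bar n_\omega)^2}{\sigma_\omega^4}
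=U_\omega+\chi_\omega^2\,\frac{\phi_\omega''(n)}{\phi_\omega(n)} .
\end{equation}
The difference $\nf-\nb$ has zero mean and is independent of $\nref$ at fixed $\omega$.

Consider the class $n_-<\nref<n_+$. Let $p$ be its probability, and $p_\omega$ its
probability at fixed $\omega$. Since $D_{ff}$ is at most the class average of
$(\nf-r\nref)^2$, integration over $n$ and $\omega$ gives
\begin{equation}
pD_{ff}\le\int\!\ud P\,p_\omega U_\omega+J'(n_+)-J'(n_-),\qquad
p\,(D_{ff}-D_{bf})=\int\!\ud P\,p_\omega V_\omega ,
\end{equation}
where $J(n)=\int\ud P\,\chi_\omega^2\phi_\omega(n)$. It follows that
\begin{equation}\label{eq:cut}
b\le1-\frac1M+\frac{J'(n_+)-J'(n_-)}{M\,p\,D_{ff}} .
\end{equation}
The cut enters only through a term at the edges of the class. The most central class has
$n_+=\infty$, so its limit is unchanged provided that $J'(n_-)\ge0$.

We can estimate this sign. For independent sources $\chi_\omega\propto\bar n_\omega$, so
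$J(n)$ is roughly proportional to $n^2$ times the distribution of $\nref$, wherever the
latter varies slowly. In \cite{Bzdak12} the raw STAR distribution is parametrized as
$e^{-n/370}$ just above the lower edge $n_-=431$ of the 0--10\% class. Since
$2/431>1/370$, the estimate gives $J'(n_-)>0$. We do not claim that this sign is model
independent.

\subsection{Comparison with the STAR results}

For $1.2\le\Delta\eta\le1.8$ the values in the 0--10\% class are $b\approx0.58$ in Au+Au
and $b\approx0.48$ in Cu+Cu collisions, as compiled in \cite{OB13}. The uncertainty quoted
in \cite{Bzdak12} for Au+Au is $0.06$, so the excess over $1/2$ was marginal. When central
Au+Au events are selected with the zero degree calorimeter, with no cut on $\nref$, $b$ is
close to $1/2$~\cite{STAR,Bzdak12}.

The last two of these results do not conflict with the earlier limit, although
Bzdak~\cite{Bzdak12} noted that values just below $1/2$ are hard to understand. All three
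are well above $0.32$. At $\Delta\eta=1.2$ the first two exceed $1/6$ by a factor of about
three. Moreover, STAR reports that both $b$ and $D_{ff}$ are nearly independent of
$\Delta\eta$ in central Au+Au collisions~\cite{STAR}. To the extent that the selections at
different $\Delta\eta$ can be treated as one sample satisfying (A),
eq.~\eqref{eq:bbar} then excludes the form \eqref{eq:C} for any $K$.

This supports the conclusion of \cite{Bzdak12} that the correlation is not boost
invariant, provided that the published numbers are the quantities in
eq.~\eqref{eq:defb}. STAR obtains the moments at fixed $\nref$ from polynomial
fits~\cite{STAR}. If the fitted means of $\nf$ and $\nb$ were too low by $\epsilon$, with
the second moments correct, both $D_{ff}$ and $D_{bf}$ would be too high by about
$2\epsilon\langle\nf\rangle$. With $b=0.58$ and
$D_{ff}\approx3.9\langle\nf\rangle$~\cite{OB13}, the excess
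$D_{ff}-\frac65(D_{ff}-D_{bf})$ is about $1.9\langle\nf\rangle$. This corresponds to a
shift $\epsilon$ of one particle. We have no evidence that such a shift is present.
Evaluating eq.~\eqref{eq:sumrule} without fits, on a sample selected by spectators, would
distinguish the two possibilities.

\section{Conclusions}

The forward-backward correlation at fixed reference multiplicity is bounded by a ratio of
two ordinary variances. This needs reflection symmetry, but neither Gaussian fluctuations
nor linear regression. For a boost invariant, decreasing correlation function, the window
geometry and the positivity of the covariance then lower the limit at $\Delta\eta=1.8$
from $1/2$ to $0.32$. We have not found the exact supremum there, but it exceeds $0.317$.
At $\Delta\eta=1.2$ the supremum is exactly $1/6$.

Without monotonicity, boost invariance still imposes the sum rule \eqref{eq:sumrule}. It
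has no free parameters and uses only windows that STAR has already measured. It offers a
direct test of whether the large correlation in central collisions reflects a real
violation of boost invariance near midrapidity.

\appendix
\section{Verification of the inequalities \eqref{eq:cert}}
\label{sec:app}

Let $\pi_\mathrm{FR}(k)$ be the fraction of pairs of bins, $i$ in F and $j$ in R, with
$|i-j|<k$, and similarly for the other pairs of windows. Equation~\eqref{eq:disc} gives
\begin{equation}
\alpha_k=\pi_\mathrm{FF}-\pi_\mathrm{FB},\qquad
\beta_k=\pi_\mathrm{FF}+\pi_\mathrm{RR}-2\pi_\mathrm{FR}.
\end{equation}
Counting pairs, we find:
\begin{itemize}
\item $\pi_\mathrm{FF}=1/2$ for $k=1$, and $1$ for $k\ge2$;
\item $\pi_\mathrm{RR}=1-(10-k)(11-k)/100$ for $k\le10$, and $1$ for $k>10$;
\item $\pi_\mathrm{FR}=0$ for $k\le4$, $(2k-9)/20$ for $5\le k\le14$, and $1$ for $k\ge15$;
\item $\pi_\mathrm{FB}=0$ for $k\le17$, $1/4$ for $k=18$, and $3/4$ for $k=19$.
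\end{itemize}
The sequence \eqref{eq:S} has $B_0=70500$. The first eight inequalities can be read from
the last two columns of the following table, in which all entries are exact.
\begin{center}
\begin{tabular}{cccrrr}
\hline
$k$ & $\alpha_k$ & $\beta_k$ & $B_k$ & $B_{k-1}-B_k$ & $W_k$\\
\hline
1 & $1/2$ & 0.60 & $24792$  & $45708$  & $46000$\\
2 & 1     & 1.28 & $-39887$ & $64679$  & $64800$\\
3 & 1     & 1.44 & $-50228$ & $10341$  & $10400$\\
4 & 1     & 1.58 & $-12928$ & $-37300$ & $-37200$\\
5 & 1     & 1.60 & $31138$  & $-44066$ & $-44000$\\
6 & 1     & 1.50 & $41351$  & $-10213$ & $-10000$\\
7 & 1     & 1.38 & $10758$  & $30593$  & $30800$\\
8 & 1     & 1.24 & $-32122$ & $42880$  & $78400$\\
\hline
\end{tabular}
\end{center}
For $9\le k\le17$ we have $\alpha_k=1$ and $\beta_k\le1.08$. For $k=18,19$ we have
$\alpha_k\ge1/4$ and $\beta_k=0$. Thus $W_k\ge125000$ for all $k\ge9$. On the other hand,
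the Cauchy-Schwarz inequality gives
\begin{equation}
B_{k-1}-B_k=\sum_jS_j\,(S_{j+k-1}-S_{j+k})\le\sqrt{2B_0(B_0-B_1)}
=\sqrt{70500\times91416}<125000,
\end{equation}
which establishes the remaining eleven inequalities.

\begin{thebibliography}{99}

\bibitem{STAR} B.~I.~Abelev et al. (STAR Collaboration), Phys. Rev. Lett. 103 (2009)
172301, arXiv:0905.0237.

\bibitem{Tarnowsky} T.~J.~Tarnowsky, arXiv:0807.1941.

\bibitem{Armesto} N.~Armesto, L.~McLerran and C.~Pajares, Nucl. Phys. A 781 (2007) 201.

\bibitem{Konchakovski} V.~P.~Konchakovski, M.~Hauer, G.~Torrieri, M.~I.~Gorenstein and
E.~L.~Bratkovskaya, Phys. Rev. C 79 (2009) 034910.

\bibitem{Bzdak09} A.~Bzdak, Phys. Rev. C 80 (2009) 024906.

\bibitem{De} S.~De, T.~Tarnowsky, T.~K.~Nayak, R.~P.~Scharenberg and B.~K.~Srivastava,
arXiv:1309.7242.

\bibitem{LM} T.~Lappi and L.~McLerran, Nucl. Phys. A 832 (2010) 330, arXiv:0909.0428.

\bibitem{Bzdak12} A.~Bzdak, Phys. Rev. C 85 (2012) 051901, arXiv:1108.0882.

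\bibitem{OB13} A.~Olszewski and W.~Broniowski, arXiv:1303.5280.

\bibitem{OB17} A.~Olszewski and W.~Broniowski, arXiv:1706.02862.

\bibitem{FW} K.~Fia{\l}kowski and R.~Wit, arXiv:1203.3671.

\bibitem{Matheron} G.~Matheron, Econ. Geol. 58 (1963) 1246.

\bibitem{BBZ} A.~Bialas, A.~Bzdak and K.~Zalewski, Phys. Lett. B 710 (2012) 332,
arXiv:1107.1215.

\bibitem{BT} A.~Bzdak and D.~Teaney, Phys. Rev. C 87 (2013) 024906, arXiv:1210.1965.

\bibitem{GG} M.~I.~Gorenstein and M.~Ga\'zdzicki, Phys. Rev. C 84 (2011) 014904.

\bibitem{PHOBOS} B.~B.~Back et al. (PHOBOS Collaboration), Phys. Rev. C 74 (2006) 011901,
arXiv:nucl-ex/0603026.

\bibitem{VB} L.~Vandenberghe and S.~Boyd, SIAM Rev. 38 (1996) 49.

\end{thebibliography}
\end{document}
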